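\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Cc}{\mathcal{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{The Frobenius property of weak Hopf algebras\\ by counting dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Iovanov and Kadison proved that a finite dimensional weak quasi-Hopf algebra $H$ is Frobenius when the matrix blocks of its base algebra have a common size. We give a short proof, which computes $\dim\Hom_H(V,H)$ by adjunction and then sets $V=H$. It uses neither Hopf modules, nor the distinguished invertible object, nor the self-injectivity of $H$. We also reprove their converse, by writing down a non-Frobenius weak Hopf algebra over any base with blocks of unequal sizes.
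\end{abstract}

\section*{Introduction}

Quasi-Hopf algebras \cite{D} and weak Hopf algebras \cite{BNS} relax the axioms of a Hopf algebra in two different directions, while keeping a rigid monoidal category of representations. In the weak case a semisimple \emph{base algebra} $A$ takes over the role of the ground field. Weak quasi-Hopf algebras, in the sense of \cite{EO,IK}, include both.

Finite dimensional Hopf algebras are Frobenius by a theorem of Larson and Sweedler \cite{LS}, which Hausser and Nill extended to quasi-Hopf algebras \cite{HN}. B\"ohm, Nill and Szlach\'anyi showed that weak Hopf algebras are quasi-Frobenius \cite{BNS}, and their arguments yield the Frobenius property when $A$ is commutative (see \cite{N}). These proofs go through structure theorems for Hopf modules.

Iovanov and Kadison \cite{IK} determined which base algebras force the Frobenius property: they are those whose matrix blocks all have the same size. Their proof of sufficiency draws on the theory of finite tensor categories of Etingof and Ostrik \cite{EO}. It needs the injectivity of projectives, the distinguished object and its invertibility, and the formula for the dual of a projective cover. These facts locate the socle of each indecomposable projective, which is then compared with the top. One can also locate the socles with the Nakayama functor, as in \cite{FSS}. For necessity, \cite{IK} applies Tannakian reconstruction to the representations of a Taft algebra.

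In this note we show that the socles need not be located. The regular module splits into summands $P_{ij}$ indexed by pairs of blocks of $A$, and tensoring a $P_{ij}$ with any module gives a sum of modules of the same family. It follows that $\dim\Hom_H(V,H)-\dim V$ is a combination, with nonnegative coefficients, of certain integers $t_k-1\geq 0$. The choice $V=H$ forces every $t_k$ to be $1$, and the theorem follows. The complete proof consists of Lemma~\ref{crit}, Proposition~\ref{tensor} and the three steps of Theorem~\ref{main}. It does not require the unit object to be simple. For the converse we keep the idea of the example in \cite{IK}, but replace reconstruction by explicit formulas.

The ingredients have clear precedents. The multiplicities $[Y]_{ij}$ below are those of \cite{IK}. Proposition~\ref{tensor} is the analogue for the $P_{ij}$ of \cite[Proposition 2.2]{EO}, and the passage to $\Hom(\one,-)$ is used in \cite[Section 2.8]{EO}. Formula (\ref{count}) is a numerical counterpart of the Hopf module isomorphisms of \cite{BNS,V} and of the formula for the Nakayama functor in \cite{FSS}. The last step imitates the dimension count for integrals in \cite{LS}. Our contribution is the observation that this count can be made directly on the $P_{ij}$, with no structure theory beforehand.

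\section{Preliminaries}

We work over an algebraically closed field $K$ of any characteristic. Algebras and modules are finite dimensional, modules are left modules, $\Hom$ means $\Hom_H$, and $V^\vee$ is the $K$-dual of $V$. Coproducts are written $\Delta(h)=h_1\otimes h_2$.

\begin{definition}[\cite{BNS}]\label{wha}
A \emph{weak Hopf algebra} is an algebra and coalgebra $H$, with $\Delta$ multiplicative, equipped with a linear map $S:H\to H$ such that for all $h,h',h''\in H$:
\begin{itemize}
\item[(i)] $\eps(h'hh'')=\eps(h'h_1)\eps(h_2h'')=\eps(h'h_2)\eps(h_1h'')$;
\item[(ii)] $1_1\otimes1_2\otimes1_3=(\Delta(1)\otimes1)(1\otimes\Delta(1))=(1\otimes\Delta(1))(\Delta(1)\otimes1)$;
\item[(iii)] $h_1S(h_2)=\eps(1_1h)1_2$, \ $S(h_1)h_2=1_1\eps(h1_2)$, \ and \ $S(h_1)h_2S(h_3)=S(h)$.
\end{itemize}
Its \emph{base algebra} is $A=\{\eps(1_1h)1_2\mid h\in H\}$.
\end{definition}

In a weak quasi-Hopf algebra, coassociativity holds only up to an associator. As in \cite{IK}, such an algebra $H$, with its semisimple base algebra $A$, enters only through the following basic properties of its category of modules $\Cc$.

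\begin{itemize}
\item[(a)] $\Cc$ is a $K$-linear rigid monoidal category, with product $\otimes$ and unit $\one$. Thus $V\mapsto{}^{**}V$ is an autoequivalence of $\Cc$, and there are natural isomorphisms
\begin{equation}\label{adj}
\begin{split}
\Hom(X\otimes U,Y)&\cong\Hom(U,{}^*X\otimes Y),\\
\Hom(U\otimes X,Y)&\cong\Hom(U,Y\otimes X^*).
\end{split}
\end{equation}
\item[(b)] An algebra map $A\otimes_K A^{op}\to H$ makes each $H$-module an $A$-bimodule, and the forgetful functor so obtained is quasi-tensor. That is, as bimodules, $\one\cong A$ and $X\otimes Y\cong X\otimes_AY$, naturally in $X$ and $Y$.
\item[(c)] $\dim{}^*X=\dim X^*=\dim X$. (The duals are the space $X^\vee$, with $H$ acting through the antipode or its inverse.)
\end{itemize}

Properties (a) and (b) form the setting of \cite[Section 1]{IK}, and (c) is used there in the proof of Proposition 2.1. For weak Hopf algebras, the monoidal structure and the duals are written out in \cite[Proposition 2.2]{V}. For quasi-Hopf algebras one has $A=K$.

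An algebra $H$ is \emph{Frobenius} if $H\cong H^\vee$ as left $H$-modules. We use a classical criterion (compare \cite[\S16]{L}), in a form that does not presuppose self-injectivity.

\begin{lemma}\label{crit}
An algebra $H$ is Frobenius if and only if $\dim\Hom(V,H)=\dim V$ for all $H$-modules $V$.
\end{lemma}

\begin{proof}
We have $\Hom(V,H^\vee)\cong V^\vee$ naturally in $V$. This proves necessity, and shows that $H^\vee$ is injective. Conversely, the condition for simple $V$ says that $H$ and $H^\vee$ have isomorphic socles. Extend such an isomorphism to a map $H\to H^\vee$. Its kernel meets the socle trivially, so it is zero, and the map is bijective by dimension.
\end{proof}

\section{The Frobenius property and the base algebra}

Let $H$ be a weak quasi-Hopf algebra with base $A=\bigoplus_{i=1}^pM_{d_i}(K)$. Choose an idempotent $e_i$ of rank one in the $i$-th block, and let $e_{ij}\in H$ be the image of $e_i\otimes e_j$. For $Y\in\Cc$ put
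\[
P_{ij}=He_{ij},\qquad Y_{ij}=e_iYe_j=e_{ij}Y\cong\Hom(P_{ij},Y),\qquad [Y]_{ij}=\dim Y_{ij}.
\]
Note that $e_{kk}\neq0$, because $\one_{kk}\cong e_kAe_k\ne0$. The diagonal matrix units of $A$ split the identity of $A\otimes_KA^{op}$ into orthogonal idempotents, of which $d_id_j$ are conjugate to $e_i\otimes e_j$. Hence
\begin{equation}\label{dec}
H\cong\bigoplus_{i,j}P_{ij}^{\,d_id_j},\qquad \dim Y=\sum_{i,j}d_id_j[Y]_{ij}.
\end{equation}
Since $A\cong\bigoplus_kAe_k\otimes_Ke_kA$ as a bimodule, (b) gives natural isomorphisms
\begin{equation}\label{mat}
(X\otimes Y)_{ij}\cong\bigoplus_kX_{ik}\otimes_KY_{kj}.
\end{equation}

\begin{proposition}\label{tensor}
For every $X\in\Cc$,
\[
X\otimes P_{ij}\cong\bigoplus_kP_{kj}^{\,[{}^*X]_{ik}}
\qquad\text{and}\qquad
P_{ij}\otimes X\cong\bigoplus_kP_{ik}^{\,[X^*]_{kj}}.
\]
\end{proposition}

\begin{proof}
By (\ref{adj}) and (\ref{mat}) we have, naturally in $Y$,
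\begin{align*}
\Hom(X\otimes P_{ij},Y)&\cong({}^*X\otimes Y)_{ij}\cong\bigoplus_k({}^*X)_{ik}\otimes_K\Hom(P_{kj},Y),\\
\Hom(P_{ij}\otimes X,Y)&\cong(Y\otimes X^*)_{ij}\cong\bigoplus_k\Hom(P_{ik},Y)\otimes_K(X^*)_{kj}.
\end{align*}
Apply Yoneda's lemma.
\end{proof}

\begin{theorem}[{\cite[Theorem 2.2]{IK}}]\label{main}
A finite dimensional weak quasi-Hopf algebra $H$ is Frobenius if all matrix blocks of its base algebra have the same size $d$. This covers every commutative base, and hence all Hopf and quasi-Hopf algebras.
\end{theorem}

\begin{proof}
Put $t_k=\sum_j\dim\Hom(\one,P_{kj})$.

\emph{Step 1: $t_k\geq1$.} By (\ref{adj}), $\Hom(\one,P_{kk}\otimes P_{kk}^*)\cong\Hom(P_{kk},P_{kk})\neq0$. By Proposition~\ref{tensor}, $P_{kk}\otimes P_{kk}^*$ is a direct sum of modules of the form $P_{kj}$. So $\one$ has a nonzero map to one of them.

\emph{Step 2: the count.} For $V\in\Cc$, (\ref{adj}) and Proposition~\ref{tensor} give
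\[
\Hom(V,P_{ij})\cong\Hom(\one,{}^*V\otimes P_{ij})\cong\bigoplus_k\Hom(\one,P_{kj})^{[{}^{**}V]_{ik}}.
\]
Sum over $i$ and $j$. By (\ref{dec}) with all $d_i=d$, we get
\begin{equation}\label{count}
\dim\Hom(V,H)=d^2\sum_{i,k}[{}^{**}V]_{ik}\,t_k
=\dim{}^{**}V+d^2\sum_{i,k}[{}^{**}V]_{ik}\,(t_k-1).
\end{equation}

\emph{Step 3: take $V=H$.} Since $\dim\Hom(H,H)=\dim H=\dim{}^{**}H$, the last sum in (\ref{count}) vanishes for $V=H$. Its terms are nonnegative by Step 1, so each is zero. The module ${}^{**}H$ is the image of a generator under an autoequivalence, so it is a generator and therefore faithful. Thus $[{}^{**}H]_{kk}>0$, which forces $t_k=1$ for every $k$.

Now (\ref{count}) reads $\dim\Hom(V,H)=\dim{}^{**}V=\dim V$ for all $V$, and Lemma~\ref{crit} applies.
\end{proof}

\begin{remark}
The same proof works over any field $K$, provided $A\cong M_d(K)^p$. Property (c) was used only in the form $\dim{}^{**}V=\dim V$, and this much is necessary. Indeed, assume just (a), (b) and blocks of equal size. If $H$ is Frobenius, then Step 1 and (\ref{count}) give $\dim V\geq\dim{}^{**}V$ for all $V$. The double dual is exact and permutes the finitely many simple modules, so equality holds.
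\end{remark}

We turn to the converse. The next example is modelled on \cite[Example 2.4]{IK}, which is obtained there by reconstruction. The device of enlarging the blocks of the base is Morita base change \cite{S}. We check the axioms directly, so neither theory is needed. In the example, $\otimes$ means $\otimes_K$.

\begin{example}\label{ex}
Let $p\geq2$, let $d_i$ ($i\in\ZZ/p$) be positive integers, and let $\lambda\in K$ be a primitive $p$-th root of unity. One exists in characteristic $0$, which is the setting of \cite{IK}. Taft's Hopf algebra $B$ is generated by a grouplike $g$ and an element $x$, with
\[
g^p=1,\qquad x^p=0,\qquad gx=\lambda xg,\qquad\Delta(x)=g\otimes x+x\otimes1.
\]
Let $u_k$ ($k\in\ZZ/p$) be the primitive idempotents of $K[g]$, numbered so that $gu_k=\lambda^ku_k$. Then $xu_k=u_{k+1}x$, and the elements $x^\ell u_k$ with $0\le\ell<p$ form a basis of $B$.

Take a set $\Omega$ with a map $a\mapsto|a|\in\ZZ/p$ whose fibre over $i$ has $d_i$ elements. Choose nonzero scalars $w_a$ with sum $1$ on each fibre, for instance $w_a=1/d_{|a|}$ in characteristic $0$. The idempotents $u_{ab}=u_{|b|-|a|}$ satisfy $S(u_{ab})=u_{ba}$, $\eps(u_{aa})=1$ and
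\begin{equation}\label{u}
\Delta(u_{ab})=\sum_{m\in\Omega}w_m\,u_{am}\otimes u_{mb},\qquad
\sum_{m\in\Omega}w_mu_{am}=1=\sum_{m\in\Omega}w_mu_{ma}.
\end{equation}

Let $H$ be the algebra of $\Omega^2\times\Omega^2$ matrices whose entry in row $(a,b)$ and column $(r,s)$ lies in $u_{ab}Bu_{rs}$. For $y\in B$, write $y^{ab}_{rs}$ for the matrix with $u_{ab}yu_{rs}$ in that position and zeros elsewhere. The unit of $H$ is $\sum_{a,b}1^{ab}_{ab}$. For $h=y^{ab}_{rs}$ define
\[
\Delta(h)=\sum_{m,n}w_n\,(y_1)^{am}_{rn}\otimes(y_2)^{mb}_{ns},\qquad
\eps(h)=\frac{\delta_{ab}\delta_{rs}}{w_s}\,\eps(y),\qquad
S(h)=\frac{w_b}{w_s}\,S(y)^{sr}_{ba}.
\]
These expressions do not change when $y$ is replaced by $u_{ab}yu_{rs}$, so the maps are well defined. We claim that $H$ is a weak Hopf algebra with base $\bigoplus_iM_{d_i}(K)$.

\emph{The coproduct.} Both iterated coproducts of $h$ equal
\[
\sum w_nw_{n'}\,(y_1)^{am}_{rn}\otimes(y_2)^{mm'}_{nn'}\otimes(y_3)^{m'b}_{n's}.
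\]
In the two counit laws only the term $(m,n)=(a,r)$, respectively $(b,s)$, survives, and it gives $h$. The product $\Delta(h)\Delta(z^{r's'}_{tq})$ is zero unless $(r',s')=(r,s)$. In that case, by (\ref{u}), it is
\[
\sum_{m,n,n'}w_nw_{n'}\,(y_1u_{rn}z_1)^{am}_{tn'}\otimes(y_2u_{ns}z_2)^{mb}_{n'q}=\Delta\big((yu_{rs}z)^{ab}_{tq}\big).
\]
So $\Delta$ is multiplicative.

\emph{Axiom} (i). Let $h',h''$ also be matrices with a single entry. All three expressions vanish unless $h'=z^{tt}_{ab}$ and $h''=v^{rs}_{qq}$ for some $z,v\in B$ and $t,q\in\Omega$. Then only the term $(m,n)=(b,r)$, respectively $(a,s)$, of $\Delta(h)$ contributes, and all three equal $w_q^{-1}\eps(zu_{ab}yu_{rs}v)$.

\emph{Axiom} (ii). Put $L_{mn}=\sum_b1^{mb}_{nb}$ and $R_{mn}=\sum_a1^{am}_{an}$. These vanish unless $|m|=|n|$, and
\[
\Delta(1)=\sum w_nR_{mn}\otimes L_{mn},\qquad
1_1\otimes1_2\otimes1_3=\sum w_nw_{n'}R_{mn}\otimes1^{mm'}_{nn'}\otimes L_{m'n'}.
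\]
For $|m|=|n|$ and $|m'|=|n'|$ we have $L_{mn}R_{m'n'}=1^{mm'}_{nn'}=R_{m'n'}L_{mn}$, which gives (ii).

\emph{Axiom} (iii). For $|m|=|n|$ we have $R_{mn}h=\delta_{nb}\,y^{am}_{rs}$ and $hL_{mn}=\delta_{rm}\,y^{ab}_{ns}$. Together with (\ref{u}), this yields
\begin{align*}
h_1S(h_2)&=\delta_{rs}\frac{w_b}{w_s}\sum_{m,n}w_n\big(y_1u_{rn}S(y_2)\big)^{am}_{bm}
=\delta_{rs}\frac{w_b}{w_s}\,\eps(y)L_{ab}=\eps(1_1h)1_2,\\
S(h_1)h_2&=\delta_{ab}\sum_{m,n}w_m\big(S(y_1)u_{ma}y_2\big)^{nr}_{ns}
=\delta_{ab}\,\eps(y)R_{rs}=1_1\eps(h1_2),\\
S(h_1)h_2S(h_3)&=\frac{w_b}{w_s}\sum_{|n|=|r|}w_nR_{rn}\,S(y)^{sn}_{ba}=S(h).
\end{align*}
The first line also shows that the base algebra is spanned by the $L_{ab}$ with $|a|=|b|$. These are nonzero and multiply as matrix units, so the base is $\bigoplus_iM_{d_i}(K)$.
\end{example}

\begin{proposition}[compare {\cite[Proposition 2.5]{IK}}]
The weak Hopf algebra $H$ of Example~\ref{ex} has dimension $(\sum_id_i)^4$. It is Frobenius exactly when the $d_i$ coincide.
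\end{proposition}

\begin{proof}
Each space $u_{ab}Bu_{rs}$ is spanned by a single element $x^\ell u_{rs}$, where $0\le\ell<p$ and $\ell\equiv(|b|-|a|)-(|s|-|r|)$ modulo $p$. Hence $\dim H=|\Omega|^4$. There are $D_k=\sum_id_id_{i+k}$ pairs $(a,b)$ with $|b|-|a|=k$, so the exponent $\ell$ occurs in $\sum_kD_kD_{k+\ell}$ positions.

If the $d_i$ coincide, Theorem~\ref{main} applies. Conversely, suppose $H$ is Frobenius, and let $J$ be the ideal of matrices with entries in $Bx=xB$. The positions with $\ell=0$ give a basis of $H/J$. The space $\Hom(H/J,H)\cong\{h\mid Jh=0\}$ consists of the matrices whose entries are killed by left multiplication by $x$, so the positions with $\ell=p-1$ give a basis of it. By Lemma~\ref{crit},
\[
0=\sum_kD_k^2-\sum_kD_kD_{k-1}=\tfrac12\sum_k(D_k-D_{k-1})^2.
\]
Therefore $0=D_0-D_1=\frac12\sum_i(d_i-d_{i+1})^2$, and the $d_i$ coincide.
\end{proof}

In characteristic $0$, then, a semisimple algebra $A$ is the base of a non-Frobenius weak Hopf algebra $H$ if and only if it has two blocks of different sizes. For $A=K\oplus M_2(K)$ the example has dimension $81$, and the two dimensions compared above are $41$ and $40$. As observed in \cite{IK}, for such an $H$ the extension $A\subset H$ is not Frobenius either, since $K\subset A$ is Frobenius and Frobenius extensions compose.

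\end{document}
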